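\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\HNA}{\mathbf{H}^{\rm NA}}
\newcommand{\LNA}{\mathbf{L}^{\rm NA}}
\newcommand{\ENA}{\mathbf{E}^{\rm NA}_\xi}
\newcommand{\DNA}{\mathbf{D}^{\rm NA}_\xi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\wt}{wt}
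\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Uniqueness of optimal degenerations of Fano varieties\\ via weighted basis divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Han and Li on the two-step degeneration of a $\bQ$-Fano variety: at most one special $\bR$-test configuration minimizes $\HNA$, its central fibre is K-semistable, and every K-semistable pair $(X,\xi)$ has exactly one K-polystable degeneration. Both steps are read off from one divisor, the exponentially weighted average of a basis adapted to two filtrations. The proof needs neither convexity along geodesics, nor monotonicity of functionals along a minimal model program, nor normalized volumes. It yields the conjecture of Chen-Sun-Wang on K\"ahler-Ricci flow limits.
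\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold. The normalized K\"ahler-Ricci flow on $X$ has a Gromov-Hausdorff limit $X_\infty$, which is a $\bQ$-Fano variety carrying a K\"ahler-Ricci soliton \cite{CW20,CSW18}. Chen-Sun-Wang \cite{CSW18} recovered this limit by two algebraic degenerations:
\begin{enumerate}
\item a special $\bR$-test configuration of $X$, with central fibre $W$ and vector field $\xi$;
\item a special test configuration from $(W,\xi)$ to $(X_\infty,\xi)$, equivariant for the torus generated by $\xi$.
\end{enumerate}
They conjectured that the first degeneration and $X_\infty$ are independent of the initial metric. Dervan-Sz\'ekelyhidi \cite{DS20} showed that the first degeneration minimizes a functional $\HNA$, and Han-Li \cite{HL24} settled the conjecture with the following results. The terms are recalled in section \ref{sec-prelim}.

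\begin{thm}\label{thm-semi}
Let $X$ be a $\bQ$-Fano variety and $\lambda$ a special $\bR$-test configuration with central fibre $(W,\xi)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda$ minimizes $\HNA$ among special $\bR$-test configurations;
\item[(b)] $(W,\xi)$ is K-semistable;
\item[(c)] $\lambda$ minimizes $\HNA$ among all filtrations.
\end{enumerate}
Up to a shift of the filtration, at most one $\lambda$ has these properties.
\end{thm}

\begin{thm}\label{thm-poly}
Let a torus $\bT$ act on a $\bQ$-Fano variety $X$, and let $\xi\in N_\bR$ be such that $(X,\xi)$ is K-semistable. Then some $\bT$-equivariant special test configuration has a K-polystable central fibre $(Y,\xi)$, and $Y$ is unique up to $\bT$-equivariant isomorphism.
\end{thm}

\begin{cor}\label{cor-flow}
For a Fano manifold $X$, the normalized $\bR$-test configuration defined by the K\"ahler-Ricci flow, its central fibre $(W,\xi)$ and the limit $X_\infty$ are the same for all initial metrics in $c_1(X)$.
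\end{cor}

The purpose of this paper is to prove these statements in a simpler way. The original proof reduces to special test configurations by following weighted functionals through the minimal model program of \cite{LX14}, see \cite{HL23,HL24}. It then treats the first step by convexity along twisted filtrations, and the second by extending \cite{LWX21} to a weighted normalized volume on the cone over $X$. Blum-Liu-Xu-Zhuang \cite{BLXZ23} found a more direct proof of uniqueness in the first step, valid for all valuations. They show that $\HNA$ is strictly convex along geodesics, using a two-variable Duistermaat-Heckman measure and an inequality for log canonical thresholds from \cite{XZ21}. For the second step they quote \cite{HL24}. They also prove that a special minimizer always exists, which is not part of Theorem \ref{thm-semi} and is not reproved here. The recent extension to Fano fibration germs \cite{HMQWZ26} again uses geodesic convexity, together with $\Theta$-reductivity in the style of \cite{LWX21,ABHX20}.

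Our argument works with the divisors
\[
D=\sum_i p_i\,\frac{\dv(s_i)}{m},\qquad p_i=\frac{e^{-\la\alpha_i,\xi\ra/m}}{\sum_j e^{-\la\alpha_j,\xi\ra/m}},
\]
where $(s_i)$ is an eigenbasis of $H^0(X,-mK_X)$ with weights $\alpha_i$. It rests on three observations.

First, if $\lct(X;D)<1$, then tie-breaking shows that this threshold is computed by a special test configuration. So stability for special test configurations already forces $D$ to be almost log canonical, and this gives stability for all filtrations. No test configuration has to be improved step by step.

Second, suppose that a basis is adapted to two normalized filtrations $\lambda,\mu$, with values $mx_i,my_i$, and that $\lambda$ is special with K-semistable central fibre. Then
\[
e^{\HNA(\mu)-\HNA(\lambda)}=\lim_{m\to\infty}\sum_i p_i\,e^{x_i-y_i}.
\]
Expand the exponential. The linear term is asymptotically nonnegative because $D$ is almost log canonical, and the quadratic term gives uniqueness. No path between $\lambda$ and $\mu$ is needed.

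Third, one statement about Rees algebras, Proposition \ref{prop-rees}, provides all the birational geometry. It produces the special test configurations of the first observation, handles the case of vanishing Ding invariant, and constructs the common degeneration needed for Theorem \ref{thm-poly}.

Apart from foundational facts on test configurations, the proofs of the two theorems quote only two corollaries of \cite{BCHM10}, adjunction and its inversion, and the basic limit theorems for Okounkov bodies. These are stated in section \ref{sec-notation} and in the appendix. No result of \cite{HL24} or \cite{BLXZ23} is used.

Many of the individual devices are borrowed. Basis type divisors are due to Fujita-Odaka \cite{FO18}, and the appendix is the argument of Blum-Jonsson \cite{BJ20} with a weight inserted. Weighted versions appear in \cite{RTZ21,BLXZ23}, and the latter paper relates them to minimizers of $\HNA$ in order to prove finite generation. Bases adapted to two filtrations are exploited in \cite{AZ22,HL24,BLXZ23}. Extracting divisors by means of basis type divisors goes back to \cite{BX19,ZZ21}, and the family over $\bC^2$ to \cite{LWX21,ABHX20}. Detecting special divisors by adding an arbitrary effective divisor is an idea of Zhuang (see \cite{Xu21}), used in \cite{LXZ22}. The perturbation in Lemma \ref{lem-perturb} and the maximal torus argument come from \cite{LX18,LWX21}. The implication (a)$\Rightarrow$(b), and the idea of comparing thresholds through initial terms, follow \cite{HL24}. Our contribution is the shorter route given by the three observations, which the following table summarizes.

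\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|p{3.9cm}|p{5.3cm}|p{4.7cm}|}
\hline
Step & In \cite{HL23,HL24,BLXZ23} & Here\\
\hline
Reduction to special test configurations & Monotonicity of weighted functionals along an MMP & Tie-breaking (Lemma \ref{lem-tie})\\
\hline
Semistable step & Convexity along a path of filtrations & Inequality \eqref{eq-main}\\
\hline
Polystable step & Weighted normalized volumes & Proposition \ref{prop-rees} again\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and quoted results}\label{sec-notation}

Throughout, $X$ is an $n$-dimensional $\bQ$-Fano variety over $\bC$, that is, a projective klt variety with $-K_X$ ample. Put
\[
R_m=H^0(X,-mK_X),\qquad N_m=\dim R_m,\qquad R=R(X)=\bigoplus_m R_m.
\]
The index $m$ runs over the multiples of a sufficiently divisible integer, which we are free to enlarge. A \emph{divisorial valuation} is $v=a\ord_E$ with $a\ge0$, so the trivial valuation is allowed. It is \emph{integral} if $a\in\bZ$. Its log discrepancy is $A(v)$.

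For $0\ne s\in R_m$ write $[s]=\frac1m\dv(s)$. An \emph{anticanonical divisor of degree $d$} is a finite sum $\Gamma=\sum\gamma_i[s_i]$ with real $\gamma_i\ge0$ and $\sum\gamma_i=d$. We set $A_\Gamma(v)=A(v)-v(\Gamma)$.

The letter $\bT$ denotes a torus, possibly trivial, acting faithfully on $X$. Its character lattice is $M$, and $N_\bR={\rm Hom}(M,\bR)$. It always acts on $R$ by the canonical linearization.

We use two results from birational geometry.
\begin{itemize}
\item[(B)] \cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}. Let $(X,\Gamma)$ be a projective klt pair. Any finite set of exceptional divisors of log discrepancy at most $1$ is the set of exceptional divisors of a projective birational morphism $Z\to X$ with $Z$ $\bQ$-factorial. If $(Z,\Gamma_Z)$ is projective, $\bQ$-factorial and klt with $-(K_Z+\Gamma_Z)$ nef and big, then the multigraded section ring of any finite list of divisors on $Z$ is finitely generated.
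\item[(A)] \cite[Theorem 5.50 and Proposition 5.51]{KM98}. Let $S$ be a prime Cartier divisor on a normal variety $V$, and let $B\ge0$ not contain $S$, with $K_V$ and $B$ $\bQ$-Cartier. Then $(V,S+B)$ is plt near $S$ if and only if $S$ is normal and $(S,B|_S)$ is klt. If $S$ is normal and $(V,S+B)$ is lc, then $(S,B|_S)$ is lc.
\end{itemize}

\subsection{Filtrations and $\bR$-test configurations}\label{sec-filt}

We describe a filtration by its order function. Thus a \emph{filtration} is a real function $\lambda$ on the nonzero homogeneous elements of $R$ such that, with $\lambda(0)=+\infty$, the sets $\cF_\lambda^aR_m=\{s\in R_m:\lambda(s)\ge a\}$ are subspaces, and
\[
\lambda(ss')\ge\lambda(s)+\lambda(s'),\qquad |\lambda(s)|\le Cm\quad(0\ne s\in R_m).
\]
It is \emph{valuative} if the first inequality is always an equality, or equivalently if the associated graded ring $\gr_\lambda R$ is a domain. The \emph{shifts} of $\lambda$ are the filtrations $\lambda+cm$ with $c\in\bR$. A divisorial valuation $v$ gives the valuative filtration
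\[
\lambda_v(s)=v(s)-mA(v).
\]

Write $\ini_\lambda s$ for the initial term of $s$ in $\gr_\lambda R$. A basis of $R_m$ is \emph{adapted} to $\lambda$ if every $\cF_\lambda^aR_m$ is spanned by part of it. Its initial terms then form a basis of $\gr_\lambda R_m$. Two flags in a vector space always have a common adapted basis. Applying this in each weight space, we see that two $\bT$-invariant flags have a common adapted eigenbasis.

A \emph{special $\bR$-test configuration} is a filtration with $\gr_\lambda R\cong R(W)$ for a $\bQ$-Fano variety $W$. It is valuative. The grading by the values of $\lambda$ defines a vector field $\xi$ on $W$, which generates a torus $\bT_\lambda$. Two linearizations differ by a character. Hence after a unique shift, the $\bT_\lambda$-weight space of weight $\alpha$ in $R_m(W)$ is the graded piece of value $\la\alpha,\xi\ra$. \emph{We always normalize $\lambda$ in this way}, and call $(W,\xi)$ its central fibre.

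A test configuration of $(X,-K_X)$ gives an integer valued filtration: $\lambda(s)$ is the largest $a$ such that $t^{-a}s$ is regular on the total space $\cX$. We take test configurations to be ample, so $\cX$ is the Proj of the Rees algebra of $\lambda$, and we identify the two. A normal test configuration polarized by $-K_{\cX/\bC}$ is \emph{weakly special} if $(\cX,\cX_0)$ is lc, and \emph{special} if $(\cX,\cX_0)$ is plt. By (A), the special test configurations are the integer valued special $\bR$-test configurations. The weight filtration $\wt_\eta$ of a one-parameter subgroup $\eta$ of $\Aut(X)$ is a \emph{product} test configuration. In the $\bT$-equivariant setting $\eta$ is taken to commute with $\bT$.

We recall a standard computation \cite[section 4]{BHJ17}. A reduced component of $\cX_0$ defines a $\bC^*$-invariant valuation of $\bC(X)(t)$ with value $1$ on $t$. Its restriction $v$ to $\bC(X)$ is an integral divisorial valuation, and its discrepancy over $X\times\bC$ is $A(v)$. So $s\in R_m$, viewed as a rational section of $-mK_{\cX/\bC}$, has order $\lambda_v(s)$ along this component. In particular a weakly special test configuration has the form
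\begin{equation}\label{eq-min}
\lambda=\min_j\lambda_{v_j},
\end{equation}
with one $v_j$ for each component of $\cX_0$.

\subsection{Non-Archimedean functionals and K-stability}

For a filtration $\lambda$, set
\begin{align}
\LNA(\lambda)&=\inf_{v\text{ divisorial}}\ \sup_{m>0,\ 0\ne s\in R_m}\frac{\lambda(s)-\lambda_v(s)}{m},\label{eq-L}\\
\HNA(\lambda)&=\LNA(\lambda)+\log\lim_{m\to\infty}\frac1{N_m}\sum_ie^{-\lambda(s_i)/m},\notag
\end{align}
where $(s_i)$ is a basis of $R_m$ adapted to $\lambda$. The limit exists by \cite{BC11}. Formula \eqref{eq-L} is the usual $\inf_v(A(v)+\phi_\lambda(v))$, since the non-Archimedean potential of $\lambda$ is $\phi_\lambda(v)=\sup_s(\lambda(s)-v(s))/m$. Clearly $\LNA(a\lambda+cm)=a\LNA(\lambda)+c$ for $a>0$, so $\HNA$ is invariant under shifts. For a weakly special test configuration, $\LNA=\lct(\cX;\cX_0)-1=0$, see \cite[section 7]{BHJ17}.

Now fix $\bT$ and $\xi\in N_\bR$. An eigenbasis $(s_i)$ of $R_m$ with weights $\alpha_i$ defines probabilities and a \emph{weighted basis divisor of level $m$}:
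\begin{equation}\label{eq-p}
p_i=\frac{e^{-\la\alpha_i,\xi\ra/m}}{\sum_je^{-\la\alpha_j,\xi\ra/m}},\qquad D=\sum_ip_i[s_i].
\end{equation}
The vectors $\alpha_i/m$ are bounded, so $p_i\ge\kappa/N_m$ with $\kappa>0$ independent of $m$. Let $\delta_m(X,\xi)$ be the infimum of $\lct(X;D)$ over all such $D$.

For a $\bT$-invariant filtration $\lambda$, let $E_m(\lambda)$ be the maximum of $\sum_ip_i\lambda(s_i)/m$ over all eigenbases. As $p_i$ is constant on each weight space, every adapted eigenbasis attains it. Put
\[
\ENA(\lambda)=\lim_{m\to\infty}E_m(\lambda),\qquad \DNA(\lambda)=\LNA(\lambda)-\ENA(\lambda).
\]
For a $\bT$-invariant divisorial valuation $v$, put
\[
S_m(v)=\max_Dv(D)=E_m(\lambda_v)+A(v),\qquad S(v)=\lim_{m\to\infty}S_m(v).
\]
Lemma \ref{lem-uniform} shows that these limits exist, and that there are $\eps_m\to0$ independent of $v$ with
\begin{equation}\label{eq-uniform}
S_m(v)\le(1+\eps_m)S(v).
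\end{equation}

We adopt the definition of stability used in \cite{HL24}.

\begin{defn}
The pair $(X,\xi)$ is \emph{K-semistable} if $\DNA\ge0$ on all $\bT$-equivariant test configurations. Call a $\bT$-equivariant test configuration \emph{null} if it is weakly special and $\DNA=0$. A K-semistable pair is \emph{K-polystable} if all its null test configurations are products.
\end{defn}

We will see in Corollary \ref{cor-open} that K-semistability does not depend on the torus containing $\xi$.

For a torus acting on a $\bQ$-Fano variety $Y$, let ${\rm DH}_Y$ be the limit distribution of the rescaled weights $\alpha_i/m$, and put
\[
h_Y(\zeta)=\log\int e^{-\la y,\zeta\ra}\,{\rm DH}_Y(dy),\qquad \Fut_{Y,\xi}(\eta)=\frac{d}{d\eps}\Big|_{\eps=0}h_Y(\xi+\eps\eta).
\]
If $\lambda$ is a $\bT$-equivariant special test configuration with central fibre $(Y,\eta)$, the definitions give
\begin{equation}\label{eq-fut}
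\DNA(\lambda)=-\ENA(\lambda)=\Fut_{Y,\xi}(\eta).
\end{equation}
This is linear in $\eta$. Applying it to the products $\wt_{\pm\eta}$ shows that
\begin{equation}\label{eq-futzero}
(X,\xi)\text{ K-semistable}\ \Longrightarrow\ \Fut_{X,\xi}=0\text{ on every torus containing }\bT.
\end{equation}

\subsection{Two elementary lemmas}

\begin{lem}\label{lem-perturb}
Let $\lambda$ be a special $\bR$-test configuration with central fibre $(W,\xi_0)$.
\begin{enumerate}
\item Given finitely many sections, there is a special test configuration with central fibre $W$ for which they have the same initial terms as for $\lambda$.
\item We have $\LNA(\lambda)=0$, and hence $\HNA(\lambda)=h_W(\xi_0)$.
\item Let $\mu$ be a $\bT_\lambda$-equivariant special test configuration of $W$ with central fibre $(Y,\eta)$. For $0<\eps\ll1$ there is a special $\bR$-test configuration $\lambda_\eps$ of $X$ with central fibre $(Y,\xi_0+\eps\eta)$. If $\lambda$ and $\mu$ are $\bT$-invariant, so is $\lambda_\eps$.
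\end{enumerate}
\end{lem}

\begin{proof}
We use a filtration $\nu$ with values in an ordered lattice $\Lambda$. For (1) and (2), take $\nu=\lambda$, with $\Lambda$ the character lattice of $\bT_\lambda$ ordered by $\xi_0$. For (3), take $\nu(s)=(\lambda(s),\mu(\ini_\lambda s))$ with the lexicographic order, so that $\gr_\nu R=R(Y)$.

Lift homogeneous generators of $\gr_\nu R$ to $R$, using $\bT$-eigenvectors in the invariant case. This gives a polynomial ring $P$ graded by $\bN\times\Lambda$, and presentations $R=P/I$ and $\gr_\nu R=P/I_0$. Monomials that give a basis of $\gr_\nu R_m$ give an adapted basis of $R_m$. Hence $I_0$ is generated by the parts of lowest $\Lambda$-weight of finitely many $f_j\in I$, and each section $s$ has a representative $f_s\in P$ whose lowest part represents $\ini_\nu s$.

Let $\zeta:\Lambda\to\bR$ be a linear function that selects the same lowest parts of the $f_j$, and of the $f_s$ for the given sections. These are finitely many strict inequalities. They hold for all $\zeta$ near $\xi_0$ in the first case, and for $\zeta=(\xi_0,\eps)$ with $0<\eps\ll1$ in the second. Let $\lambda^\zeta$ be the filtration of $P/I$ induced by the $\zeta$-weight filtration of $P$. Its graded ring is a quotient of $P/I_0$ with the same Hilbert function, so it equals $P/I_0$, graded by $\zeta$. The given sections keep their initial terms. This proves (3), and also (1) on taking $\zeta$ rational and clearing denominators.

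In the first case $\lambda^{\xi_0}=\lambda$ and $|\lambda^\zeta-\lambda|\le C|\zeta-\xi_0|m$. Since $\LNA(\lambda^\zeta)=0$ for rational $\zeta$, formula \eqref{eq-L} gives (2).
\end{proof}

If in (3) both $\lambda$ and $\mu$ are $\bT$-equivariant special test configurations, then so is $k\lambda_{1/k}$ for large integers $k$. The rings $R(W)$ and $R(Y)$ have the same weights under $\bT$ and $\bT_\lambda$, so \eqref{eq-fut} gives
\begin{equation}\label{eq-add}
\DNA(k\lambda_{1/k})=k\DNA(\lambda)+\DNA(\mu).
\end{equation}

The next lemma multiplies by powers of a single section, as in \cite[section 3]{BJ20}.

\begin{lem}\label{lem-separate}
Let $\lambda,\mu$ be valuative filtrations. For each $m$ take a basis $(s_i)$ adapted to both, and put $x_i=\lambda(s_i)/m$ and $y_i=\mu(s_i)/m$. If $N_m^{-1}\sum_i|x_i-y_i|\to0$, then $\lambda=\mu$.
\end{lem}

\begin{proof}
Otherwise, by symmetry, some $s\in R_d$ has $\mu(s)>\lambda(s)$. Let $|\lambda|,|\mu|\le Cm$, and fix an integer $q$ so large that $b=q\mu(s)-Cd$ exceeds $a=q\lambda(s)+Cd$. For $m=k(q+1)d$, every nonzero element of $V=s^{kq}R_{kd}\subset R_m$ has $\mu\ge kb$ and $\lambda\le ka$. So $V$ lies in the span of the $s_i$ with $\mu(s_i)\ge kb$, and meets the span of those with $\lambda(s_i)>ka$ only in $0$. Hence at least $N_{kd}$ indices satisfy $y_i-x_i\ge(b-a)/((q+1)d)$. As $N_{kd}/N_m\to(q+1)^{-n}$, this contradicts the hypothesis.
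\end{proof}

\section{Rees algebras of almost log canonical places}

\begin{defn}
Let $G$ be an anticanonical divisor, possibly zero. Integral divisorial valuations $v_1,\dots,v_k$ are \emph{almost lc places relative to $G$} if for every $\eps>0$ there is an anticanonical divisor $\Gamma\ge G$ of degree less than $1$ such that $(X,\Gamma)$ is klt and $A_\Gamma(v_j)<\eps$ for all $j$.
\end{defn}

By increasing its coefficients slightly, we may take $\Gamma$ rational. Only $k=1,2$ will occur. Write $\lambda_j=\lambda_{v_j}$ and consider the $\bC[t_1,\dots,t_k]$-algebra
\[
\cR=\bigoplus_m\bigoplus_{a\in\bZ^k}\big(\cF^{a_1}_{\lambda_1}R_m\cap\dots\cap\cF^{a_k}_{\lambda_k}R_m\big)\,t_1^{-a_1}\cdots t_k^{-a_k}.
\]

\begin{prop}\label{prop-rees}
Suppose that $v_1,\dots,v_k$ are almost lc places relative to $G$. Then $\cR$ is finitely generated, $\cX=\Proj\cR$ is normal and polarized over $\bC^k$ by $-K_{\cX/\bC^k}$, and each $\cX_j=\{t_j=0\}$ is integral. The pair $(\cX,\overline G+\sum_j\cX_j)$ is lc, where $\overline G$ is the closure of $G\times(\bC^*)^k$.
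\end{prop}

\begin{proof}
\emph{Step 1: finite generation.} Let $E_l$ be the distinct prime divisors underlying the nontrivial $v_j$, and choose $\Gamma$ for $\eps=1$. By (B), extract the exceptional $E_l$ by $\pi:Z\to X$. The crepant pullback $(Z,\Gamma_Z)$ is klt with $\Gamma_Z\ge0$, and $-(K_Z+\Gamma_Z)$ is nef and big. So
\[
\bigoplus_{m,\ b_l\ge0}H^0\Big(Z,-m\pi^*K_X-\sum_lb_lE_l\Big)
\]
has finitely many homogeneous generators, which we view as sections $\sigma_i\in R$. Every $s\in R_m$ is then a linear combination of monomials in the $\sigma_i$, each vanishing along every $E_l$ at least as much as $s$. Hence $\cR$ is generated by the $t_j$ and the elements $\sigma_i\prod_jt_j^{-\lambda_j(\sigma_i)}$.

\emph{Step 2: the polarization.} On the normal ring $R[t_1^{\pm1},\dots,t_k^{\pm1}]$ consider the valuations
\[
w_j\Big(\sum s_{m,a}t^{-a}\Big)=\min\big(\lambda_j(s_{m,a})-a_j\big).
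\]
The subring $\cR$ is defined by $w_1,\dots,w_k\ge0$, so it is normal. The ideal $t_j\cR$ is defined in $\cR$ by $w_j>0$, so it is prime, and $w_j$ is the order along $\cX_j$. Away from the $\cX_j$ we have $\cX=X\times(\bC^*)^k$ and $\cO(m)=\cO(-mK_{\cX/\bC^k})$. A section $s\in R_m$ has order $\lambda_j(s)$ along $\cX_j$ in both sheaves, by the computation preceding \eqref{eq-min}. So they agree on $\cX$.

\emph{Step 3: singularities.} Given $\eps$, choose $\Gamma$ and add a general anticanonical divisor to raise its degree to $1$. Then $\Gamma=[\sigma]$ for some $\sigma\in R_m$, and still $\Gamma\ge G$, the pair $(X,\Gamma)$ is klt, and $A_\Gamma(v_j)<\eps$. The rational pluricanonical form $\sigma^{-1}\otimes(\bigwedge_jdt_j/t_j)^{\otimes m}$ has as its divisor $-m$ times the boundary of each of the pairs
\[
\Big(X\times\bC^k,\ \Gamma\times\bC^k+\sum_j\{t_j=0\}\Big),\qquad
\Big(\cX,\ \overline\Gamma+\sum_j\big(1-A_\Gamma(v_j)\big)\cX_j\Big).
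\]
Both are proper over $\bC^k$, so they have the same log discrepancies. The first is lc, hence so is the second. The closure of any $\dv(s)$ is the divisor of $s\prod_jt_j^{-\lambda_j(s)}$, so $\overline G$ is $\bR$-Cartier. It follows that $(\cX,\overline G+(1-\eps)\sum_j\cX_j)$ is lc. The variety $\cX$ does not depend on $\eps$, and we let $\eps\to0$.
\end{proof}

\begin{cor}\label{cor-special}
Let $v$ be a $\bT$-invariant integral divisorial valuation. Suppose that for every $\bT$-eigensection $s$ there is $c>0$ such that $v$ is an almost lc place relative to $c[s]$. Then $\lambda_v$ is a special test configuration.
\end{cor}

\begin{proof}
By Proposition \ref{prop-rees} with $k=1$, the filtration $\lambda_v$ is a weakly special test configuration $\cX$ with integral central fibre $Y$. Since $X$ is klt, if $(\cX,Y)$ is not plt then it has an lc centre $Z\subsetneq Y$. There are finitely many lc centres, so $Z$ is invariant under $\bT\times\bC^*$. Thus some $\bT$-eigensection $s$ has an initial term vanishing on $Z$. Then the closure of $[s]$ contains $Z$, and $(\cX,c\overline{[s]}+Y)$ is not lc for any $c>0$. This contradicts Proposition \ref{prop-rees}.
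\end{proof}

\begin{lem}\label{lem-tie}
Let $D$ be a $\bT$-invariant anticanonical divisor of degree $1$ with $c=\lct(X;D)<1$. Then there is a $\bT$-invariant $v=\ord_E$ such that $A(v)=c\,v(D)$ and $\lambda_v$ is a special test configuration.
\end{lem}

\begin{proof}
We begin with the usual tie-breaking. Take an equivariant log resolution $\pi:Z\to X$ of $(X,D)$ with an effective exceptional $\bQ$-divisor $F$ such that $-\pi^*K_X-F$ is ample. Among the divisors on $Z$ computing $c$, all of which are $\bT$-invariant, choose $E$ maximizing $\ord_E(F)/A(E)$. After adding a small multiple of $E$ to $F$, this maximum $\theta$ is attained only at $E$. Let $F'\sim_\bQ-\pi^*K_X-F$ be general and effective, and write $F+F'=\pi^*B$, with $B$ anticanonical of degree $1$. For small $b>0$, put
\[
\Gamma_0=(1-b\theta)cD+bB.
\]
A divisor $E'\subset Z$ computing $c$ has $A_{\Gamma_0}(E')=b(\theta A(E')-\ord_{E'}F)$, and all other divisors on $Z$ have positive log discrepancy. So $(X,\Gamma_0)$ is lc with $E$ as its only lc place, and $\Gamma_0$ has degree less than $1$.

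Let $v=\ord_E$, let $s$ be any section, and put $\theta'=v([s])/A(v)$. The divisor $\Gamma_1=(1-b'\theta')\Gamma_0+b'[s]$ has $A_{\Gamma_1}(v)=0$. For small $b'>0$ it has degree less than $1$, and $(X,\Gamma_1)$ is lc, as one sees on a log resolution of $\Gamma_0+[s]$. The klt boundaries $(1-\eps)\Gamma_1$ show that $v$ is an almost lc place relative to $\frac{b'}2[s]$. Now apply Corollary \ref{cor-special}.
\end{proof}

\section{K-semistability and weighted basis divisors}

\begin{lem}\label{lem-key}
Let $\lambda$ be a special $\bR$-test configuration of $X$ with central fibre $W$. Let any torus act on $W$, and let $\xi$ be a vector in its $N_\bR$ with $\liminf\delta_m(W,\xi)\ge1$. For each $m$ let $(s_i)$ be a basis of $R_m$ whose initial terms form an eigenbasis of $R_m(W)$, with probabilities $p_i$ as in \eqref{eq-p}. Then every filtration $\mu$ of $R$ satisfies
\[
\limsup_{m\to\infty}\sum_ip_i\frac{\mu(s_i)}m\le\LNA(\mu).
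\]
\end{lem}

\begin{proof}
Put $D=\sum p_i[s_i]$ and $D_W=\sum p_i[\ini_\lambda s_i]$. By Lemma \ref{lem-perturb}(1), a special test configuration $\cX$ degenerates $(X,D)$ to $(W,D_W)$. If $(W,cD_W)$ is klt, then by (A), applied with slightly larger rational coefficients, $(\cX,W+c\overline D)$ is plt near $W$. Hence $(X,cD)$ is klt. This shows that $\lct(X;D)\ge\delta_m(W,\xi)$.

Let $v$ be divisorial, and let $c_v$ be the supremum in \eqref{eq-L} for $\mu$. Then
\[
\sum_ip_i\frac{\mu(s_i)}m\le c_v+v(D)-A(v)\le c_v+\big(\delta_m(W,\xi)^{-1}-1\big)A(v).
\]
Let $m\to\infty$, and then take the infimum over $v$.
\end{proof}

The following criterion is known from \cite{HL23,BLXZ23}. With Lemma \ref{lem-tie} its proof takes a few lines.

\begin{thm}\label{thm-criterion}
The following are equivalent:
\begin{enumerate}
\item[(i)] $(X,\xi)$ is K-semistable;
\item[(ii)] $\DNA\ge0$ on $\bT$-equivariant special test configurations;
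\item[(iii)] $\liminf\delta_m(X,\xi)\ge1$;
\item[(iv)] $\DNA\ge0$ on all $\bT$-invariant filtrations.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iv)$\Rightarrow$(i)$\Rightarrow$(ii). Lemma \ref{lem-key} with $\lambda$ trivial gives (iii)$\Rightarrow$(iv). Assume (ii), and let $D$ be a weighted basis divisor of level $m$ with $c=\lct(X;D)<1$. Take $v$ from Lemma \ref{lem-tie}. Then $A(v)-S(v)=\DNA(\lambda_v)\ge0$, so by \eqref{eq-uniform}
\[
A(v)=c\,v(D)\le c\,S_m(v)\le c(1+\eps_m)A(v).
\]
Thus $\delta_m\ge(1+\eps_m)^{-1}$, which proves (iii).
\end{proof}

\begin{cor}\label{cor-open}
K-semistability of $(X,\xi)$ is unchanged if $\bT$ is replaced by a larger torus. If a $\bT$-equivariant special test configuration has central fibre $Y$ with $(Y,\xi)$ K-semistable, then $(X,\xi)$ is K-semistable.
\end{cor}

\begin{proof}
Let $\lambda$ be the test configuration. Assume only that $(Y,\xi)$ is K-semistable for the torus $\bT'$ generated by $\bT$ and $\bT_\lambda$. Given a $\bT$-invariant filtration $\mu$ of $R$, take $\bT$-eigenbases adapted to $\lambda$ and $\mu$. Their initial terms are $\bT'$-eigenbases with the same probabilities $p_i$. Lemma \ref{lem-key} gives $\ENA(\mu)\le\LNA(\mu)$, so $(X,\xi)$ is K-semistable for $\bT$. Applied repeatedly to products, this shows that K-semistability for a larger torus implies it for $\bT$. The converse is trivial.
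\end{proof}

\section{Uniqueness of the semistable degeneration}

\begin{proof}[Proof of Theorem \ref{thm-semi}]
We use the torus $\bT_\lambda$ on $W$. The implication (c)$\Rightarrow$(a) is trivial.

Assume (a), and let $\mu$ be an equivariant special test configuration of $W$ with central fibre $(Y,\eta)$. By Lemma \ref{lem-perturb}, for small $\eps>0$,
\[
h_Y(\xi+\eps\eta)=\HNA(\lambda_\eps)\ge\HNA(\lambda)=h_Y(\xi).
\]
Hence $\DNA(\mu)\ge0$ by \eqref{eq-fut}, and Theorem \ref{thm-criterion} gives (b).

Assume (b). Let $\mu$ be any filtration of $R$, shifted so that $\LNA(\mu)=0$. Take bases $(s_i)$ adapted to $\lambda$ and $\mu$, and put $x_i=\lambda(s_i)/m$ and $y_i=\mu(s_i)/m$. The initial terms $\ini_\lambda s_i$ form an eigenbasis with $p_i=e^{-x_i}/\sum_je^{-x_j}$. By \eqref{eq-futzero} and Lemma \ref{lem-key},
\[
\lim_{m\to\infty}\sum_ip_ix_i=-\Fut_{W,\xi}(\xi)=0,\qquad\limsup_{m\to\infty}\sum_ip_iy_i\le0.
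\]
The numbers $x_i-y_i$ lie in a fixed bounded interval, on which $e^u\ge1+u+cu^2$ for some $c>0$. Therefore
\begin{equation}\label{eq-main}
e^{\HNA(\mu)-\HNA(\lambda)}=\lim_{m\to\infty}\sum_ip_ie^{x_i-y_i}\ \ge\ 1+c\limsup_{m\to\infty}\sum_ip_i(x_i-y_i)^2.
\end{equation}
This proves (c).

If $\mu$ is a second special minimizer, the left side of \eqref{eq-main} equals $1$. Since $p_i\ge\kappa/N_m$, the Cauchy-Schwarz inequality gives $N_m^{-1}\sum_i|x_i-y_i|\to0$. By Lemma \ref{lem-separate}, $\mu=\lambda$.
\end{proof}

\section{Existence and uniqueness of the polystable degeneration}

In this section $(X,\xi)$ is K-semistable. By Theorem \ref{thm-criterion} we can fix numbers $c_m<\min\{1,\delta_m\}$ with $c_m\to1$. For large $m$ and any weighted basis divisor $D_m$ of level $m$, the boundary $c_mD_m$ is klt and has degree less than $1$. If the bases are adapted to a $\bT$-invariant divisorial valuation $v$, then
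\begin{equation}\label{eq-almost}
0\le A_{c_mD_m}(v)=A(v)-c_mS_m(v)\longrightarrow-\ENA(\lambda_v).
\end{equation}

\begin{prop}\label{prop-null}
Every null test configuration $\lambda$ is special, and its central fibre $(Y,\xi)$ is K-semistable.
\end{prop}

\begin{proof}
We have $\ENA(\lambda)=0$. Write $\lambda=\min_j\lambda_{v_j}$ as in \eqref{eq-min}; the $v_j$ are $\bT$-invariant. Take eigenbases adapted to two of the $\lambda_{v_j}$, with values $mx_i$ and $my_i$. They are also adapted to the minimum of these two filtrations, so
\[
\sum_ip_i\min\{x_i,y_i\}\ge E_m(\lambda)\longrightarrow0.
\]
By \eqref{eq-almost}, the sums $\sum p_ix_i$ and $\sum p_iy_i$ have nonpositive limits. Hence $\sum p_i|x_i-y_i|\to0$, and the two filtrations coincide by Lemma \ref{lem-separate}. Thus $\lambda=\lambda_v$ for a single $v$.

Let $s\in R_d$ be an eigensection, and put $q=\lfloor m/2d\rfloor$. Choose an eigenbasis of $R_m$ that is adapted to $\lambda_v$ and contains a basis of $s^qR_{m-qd}$. Its weighted basis divisor satisfies
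\[
D_m\ge\kappa\,\frac{N_{m-qd}}{N_m}\cdot\frac{qd}{m}\,[s],
\]
and the coefficient tends to $\kappa2^{-n-1}$. By \eqref{eq-almost}, $v$ is an almost lc place relative to $\kappa2^{-n-2}[s]$. So $\lambda$ is special by Corollary \ref{cor-special}.

Finally, let $\mu$ be a special test configuration of $Y$ equivariant for $\bT$ and $\bT_\lambda$. By \eqref{eq-add}, $\DNA(\mu)=\DNA(k\lambda_{1/k})\ge0$. Theorem \ref{thm-criterion} and Corollary \ref{cor-open} show that $(Y,\xi)$ is K-semistable.
\end{proof}

\begin{prop}\label{prop-square}
Let $\lambda_1,\lambda_2$ be null test configurations with central fibres $Y_1,Y_2$. Then the filtration $\bar\lambda_2$ induced by $\lambda_2$ on $\gr_{\lambda_1}R=R(Y_1)$ is a null test configuration of $Y_1$, and likewise with the indices exchanged. These two test configurations have the same central fibre as a $\bT$-variety.
\end{prop}

\begin{proof}
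By Proposition \ref{prop-null}, $\lambda_j=\lambda_{v_j}$ is special. Take eigenbases $(s_i)$ adapted to both. By \eqref{eq-almost}, $v_1,v_2$ are almost lc places relative to $0$. Proposition \ref{prop-rees} gives $\cX\to\bC^2$ with $(\cX,\cX_1+\cX_2)$ lc. The ring $\cR/t_1\cR$ is the Rees algebra of $\bar\lambda_2$. So $\cX_1$ is the corresponding test configuration of $Y_1$, and its central fibre is the fibre $\cX_1\cap\cX_2$ over the origin.

No lc centre of $(\cX,\cX_1)$ lies in $\cX_2$, because adding $\cX_2$ keeps the pair lc. Away from $\cX_2$, the pair is the product of $\bC^*$ with the special test configuration $\lambda_1$. So $(\cX,\cX_1)$ is plt. By (A), $\cX_1$ is normal and $(\cX_1,\cX_2|_{\cX_1})$ is lc. Its polarization is $-K_{\cX/\bC^2}|_{\cX_1}=-K_{\cX_1/\bC}$. Hence $\bar\lambda_2$ is weakly special.

The initial terms $\ini_{\lambda_1}s_i$ form an eigenbasis adapted to $\bar\lambda_2$, with the same weights as the $s_i$ and with values $\lambda_2(s_i)$. Thus $\ENA(\bar\lambda_2)=\ENA(\lambda_2)=0$, and $\bar\lambda_2$ is null. The same argument applies to $\cX_2$.
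\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
\emph{Step 1: uniqueness.} Let $\lambda_1,\lambda_2$ be equivariant special test configurations with K-polystable central fibres $(Y_1,\xi)$ and $(Y_2,\xi)$. They are null, by \eqref{eq-fut} and by \eqref{eq-futzero} applied to $Y_j$. The two null test configurations of Proposition \ref{prop-square} must be products. So $Y_1$ and $Y_2$ are equivariantly isomorphic to their common central fibre.

\emph{Step 2: a candidate.} Consider all null test configurations $\lambda$ of $X$, including the trivial one, together with a torus $\bT'$ of automorphisms of the central fibre $Y$ that contains $\bT$ and $\bT_\lambda$. Choose these so that $\dim\bT'\le n$ is maximal. By Proposition \ref{prop-null}, $\lambda$ is special and $(Y,\xi)$ is K-semistable.

We claim that every $\bT'$-invariant null test configuration $\mu$ of $Y$ is a product. It is special; let $(Z,\zeta)$ be its central fibre. By \eqref{eq-add}, $Z$ is also the central fibre of a null test configuration of $X$. The torus $\bT'$ acts faithfully on $Z$ and commutes with $\zeta$, so by maximality $\zeta$ is a one-parameter subgroup of $\bT'$. Then $\mu$ takes only the value $\la\alpha,\zeta\ra$ on the $\bT'$-weight space of weight $\alpha$ in $R_m(Y)$. Thus $\mu=\wt_\zeta$.

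\emph{Step 3: the candidate is K-polystable.} Let $\mu_0$ be any null test configuration of $Y$, and let $\eta_1,\dots,\eta_q$ be one-parameter subgroups generating $\bT'$. The products $\wt_{\eta_i}$ are null by \eqref{eq-futzero}. Let $\mu_i$ be the filtration induced by $\mu_{i-1}$ on $\gr_{\wt_{\eta_i}}R(Y)=R(Y)$. It is invariant under $\bT,\eta_1,\dots,\eta_i$. By Proposition \ref{prop-square} it is null, and its central fibre $Z_i$ is an equivariant special degeneration of $Z_{i-1}$. By Step 2, $\mu_q$ is a product. So we have a cycle of $\bT$-equivariant special degenerations
\[
Y\rightsquigarrow Z_0\rightsquigarrow Z_1\rightsquigarrow\dots\rightsquigarrow Z_q\cong Y.
\]
Embed them all by $|-mK|$ for one large $m$, and let $\bG$ be the centralizer of $\bT$ in ${\rm GL}_{N_m}$. Each variety defines a $\bG$-orbit in the Hilbert scheme, lying in the closure of the preceding one. Orbits are locally closed, so all these orbits coincide.

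It is now standard that $\mu_0$ is a product; here is the reason. It is the family $t\mapsto\rho(t)y$, where $y$ is the Hilbert point of $Y$ and $\rho$ is a one-parameter subgroup of $\bG$. Its limit $z$ lies in $\bG y$. On a $\rho$-invariant complement to the stabilizer of $z$ in ${\rm Lie}\,\bG$, the map $a\mapsto\exp(a)z$ is a $\rho$-equivariant local chart of the orbit at $z$. Hence $y=uz$ for some $u\in\bG$ with $\rho(t)u\rho(t)^{-1}\to1$ as $t\to0$. These matrices identify the product test configuration of $Z_0$ with $\mu_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-flow}]
We use two analytic results. The first is the two-step degeneration of \cite{CSW18} recalled in the introduction, in which $X_\infty$ carries a K\"ahler-Ricci soliton with vector field $\xi$. The second is that on a $\bQ$-Fano variety with such a soliton, the invariant \eqref{eq-fut} is nonnegative on equivariant special test configurations and vanishes only on products \cite{BWN14} (see also \cite{HL23}).

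By Theorem \ref{thm-criterion} and Proposition \ref{prop-null}, $(X_\infty,\xi)$ is K-polystable. By Corollary \ref{cor-open}, $(W,\xi)$ is K-semistable. So the first degeneration is the unique special minimizer of Theorem \ref{thm-semi}, and $X_\infty$ is the unique K-polystable degeneration of $(W,\xi)$ given by Theorem \ref{thm-poly}. Neither description involves the initial metric. The soliton on $X_\infty$ is unique up to automorphisms \cite{BWN14}, so the limit is also determined as a metric space.
\end{proof}

\appendix
\section{Appendix: A uniform estimate for $S_m(v)$}

\begin{lem}\label{lem-uniform}
For every $\bT$-invariant filtration $\lambda$, the sequence $E_m(\lambda)$ converges. There are positive numbers $\eps_m\to0$ such that \eqref{eq-uniform} holds for all $\bT$-invariant divisorial valuations.
\end{lem}

\begin{proof}
Choose a fixed point on an equivariant resolution of $X$. At that point, choose local coordinates, and a local generator of the pullback of a Cartier multiple of $-K_X$, that are all $\bT$-eigenvectors. Let $\fv(s)\in\bN^n$ be the lexicographically least exponent in the Taylor series of $s$. Let $\Delta$ be the Okounkov body of $\fv$, with normalized Lebesgue measure $\rho$. Let $\rho_m$ be the uniform probability measure on the $N_m$ points $\fv(s)/m$, $0\ne s\in R_m$. We quote the following from \cite{LM09,BC11}, see also \cite[section 2]{BJ20}.
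\begin{itemize}
\item The measures $\rho_m$ converge weakly to $\rho$.
\item A filtration $\lambda$ has a bounded concave transform $\Phi:\Delta\to\bR$, nonnegative if $\lambda$ is, with $\Phi(\fv(s)/m)\ge\lambda(s)/m$. For adapted bases, the distribution of the numbers $\lambda(s_i)/m$ converges weakly to $\Phi_*\rho$.
\end{itemize}

For an eigensection $s\in R_m$ of weight $\alpha$, the vector $\alpha/m$ is a fixed affine function of $\fv(s)/m$. So $e^{-\la\alpha,\xi\ra/m}=g(\fv(s)/m)$ for a positive continuous function $g$ on $\Delta$. In each weight space take a basis adapted to both $\lambda$ and $\fv$. The points $z_i=\fv(s_i)/m$ of the resulting eigenbasis are distinct, and so they form the support of $\rho_m$. Therefore
\begin{equation}\label{eq-riemann}
E_m(\lambda)\le\frac{\int g\Phi\,d\rho_m}{\int g\,d\rho_m}\longrightarrow\frac{\int g\Phi\,d\rho}{\int g\,d\rho}.
\end{equation}
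The differences $\Phi(z_i)-\lambda(s_i)/m$ are nonnegative, and their unweighted mean tends to $0$ by the quoted facts. So their weighted mean tends to $0$ as well, and $E_m(\lambda)$ converges to the right side of \eqref{eq-riemann}.

Apply this to the filtration $s\mapsto v(s)$. If $\Phi=0$ there is nothing to prove, so rescale $v$ to have $\sup\Phi=1$. Concave functions $\Delta\to[0,1]$ are equicontinuous on compact subsets of the interior, and $\rho(\partial\Delta)=0$. Hence the convergence in \eqref{eq-riemann} is uniform in $v$. Concavity also gives $\int\Phi\,d\rho\ge1/(n+1)$, so $S(v)\ge\min g/((n+1)\max g)$. These two facts imply \eqref{eq-uniform}.
\end{proof}

\end{document}
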